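\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\ee}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Tt}{\mathcal T}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}

\title{\bf Bragg and non-Bragg spectral gaps in a Neumann waveguide\\ perforated by strings of holes of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Neumann Laplacian in a strip of width $H$ crossed periodically by strings of holes of size and spacing $O(\ee)$. Two spectral gaps were known to open for mirror-symmetric holes in a narrow strip. We remove the restrictions on the shape and on the width, and find the position and the leading asymptotics of every gap in an energy range that grows as a power of $1/\ee$. Asymmetric holes create new gaps of width of order $\ee$, and terms $\ee^2\log\ee$ in the band edges. All gaps in this range lie below $16\pi^2/H^2$. For symmetric holes the description extends up to energies $c\ee^{-2}$, and the bound becomes $9\pi^2/H^2$. The constants $16$ and $9$ are optimal. The proofs combine a boundary layer at the ends of the strings with the arithmetic of two elliptic curves of rank zero.
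\end{abstract}

\section{Introduction}

Section~\ref{s11} introduces the waveguide and summarizes the results. They are compared with the literature in Section~\ref{s12}, and the plan of the proofs is given in Section~\ref{s13}.

\subsection{Formulation of the problem}\label{s11}

Let $\Pi=\R\times(0,H)$, and let $\omega$ be a domain bounded by a smooth simple closed curve, with $\overline\omega\subset\Pi$. For $\ee=1/N$, $N\in\N$, we remove from $\Pi$ the holes
$$
(j,\ee kH)+\ee\overline\omega,\qquad j\in\Z,\quad k=0,\dots,N-1,
$$
and denote by $A^\ee$ the Neumann Laplacian in the remaining domain $\Pi^\ee$. Its spectrum is the union of the ranges of the band functions $\Lambda^\ee_1(\eta)\le\Lambda^\ee_2(\eta)\le\dots$ of the Floquet parameter $\eta\in\R/2\pi\Z$. The gap
$$
\gamma^\ee_p=\{\lambda:\ \max\Lambda^\ee_p<\lambda<\min\Lambda^\ee_{p+1}\}
$$
is called open if it is not empty, and closed otherwise.

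G\'omez, Nazarov, Orive-Illera and P\'erez-Mart\'inez \cite{GNOP} studied this problem under the assumption
\begin{equation}\label{symm}
(\xi_1,\xi_2)\in\omega\iff(\xi_1,H-\xi_2)\in\omega .
\end{equation}
They proved that, for small $\ee$, the gap $\gamma_1^\ee$ is open if $H<1$ and the gap $\gamma_2^\ee$ is open if $H<1/2$. Our goal is to find all the gaps, for all $H$ and $\omega$. The answer involves the area $|\omega|$ and three integral characteristics $m_1>0$, $m_2\in\R$, $M>0$ of the hole, see \eqref{PQ}. The number $m_2$ vanishes under \eqref{symm}, but not, for instance, for a small inclined ellipse. We prove the following for small $\ee$.

\begin{enumerate}
\item For every $H$ and $\omega$, the gaps meeting $[0,\ee^{-1/120}]$ arise from an explicit finite subset of $(0,16\pi^2/H^2)$. Their edges are determined by explicit matrices, with error $O(\ee^2)$, or $o(\ee)$ at a cutoff value of the strip (Theorem~\ref{main}).

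\item The \emph{Bragg gap} near $\pi^2p^2$ is open for every hole and every $p<1/H$. If $m_2\ne0$ and $H$ lies outside a discrete set $\mathcal E\subset(0,\infty)$, there is also a \emph{non-Bragg gap} for each integer $n$ with $1<2nH<2+\sqrt3$. In this case the range above contains exactly
\begin{equation}\label{count}
\Big\lfloor\frac1H\Big\rfloor+\Big\lfloor\frac{2+\sqrt3}{2H}\Big\rfloor-\Big\lfloor\frac1{2H}\Big\rfloor
\end{equation}
gaps (Theorem~\ref{explicit}).

\item Under \eqref{symm} the description extends to $[0,c\ee^{-2}]$, that is, to wavelengths comparable with the size of the holes. If $H^{-2}\notin\N$, this range contains exactly $\lfloor1/H\rfloor$ gaps (Theorem~\ref{symmetric}).
\end{enumerate}
The cases that remain undecided are listed in Section~\ref{s8}.

\subsection{State of art}\label{s12}

The closest work is \cite{GNOP}; the Dirichlet problem in the same geometry is treated in \cite{NOP}. The main results of \cite{GNOP}, Theorems~7.1 and 7.2 there, are contained in the cases $p=1,2$, $m_2=0$ of our formula \eqref{bragg}. The periodic boundary layer and the quantities $m_1,m_2,M$ are taken from that paper. Its authors leave open the case of asymmetric holes, ask whether asymmetry separates the crossings of curves of different transversal modes, and postpone special widths such as $H=1$ and $H=1/2$. We address these three questions.

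Gap opening through the splitting of band edges was studied in \cite{Na,BNR,BP1,BP2}, and we use the fast Floquet variable of \cite{Na}. For regular perturbations of a cylinder, Borisov and Pankrashkin \cite{BP2} opened gaps at crossings of the first two modes. The $2\times2$ computation \eqref{two} and the range of periods for such a crossing appear there. Non-Bragg gaps for water waves are found in \cite{CNR}. Perforated layers ending at corners are analyzed in \cite{DSS}. Here the strings end on a flat wall, and an explicit logarithmic corrector suffices.

To exclude further gaps one needs overlapping of the limit bands. The counting function method gives this at high energies in sufficiently wide strips, see \cite{Bo}. We use the same counting function, but treat all widths by an arithmetic argument. Its rational case amounts to Bremner's theorem that a symmetric non-square quadratic polynomial cannot take seven consecutive square values \cite{Br}; see also \cite{GX}. The idea of controlling points over quadratic fields by two maps to elliptic curves of rank zero is used by Xarles \cite{Xa} for squares in arithmetic progression.

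\subsection{Architecture of the paper}\label{s13}

Section~\ref{s2} identifies the energies at which two limit bands touch. Section~\ref{s3} describes the boundary layers, and Section~\ref{s4} gives the asymptotics of the eigenvalues near a node of any multiplicity. In Section~\ref{s5} we show that bands can touch only when at most four modes propagate. Section~\ref{s6} contains an estimate for symmetric holes which is uniform in the energy. The main theorems are stated and proved in Section~\ref{s7}. Constants may depend on $H$ and $\omega$, but never on $\ee$ or $\eta$.

\section{The model problem in the periodicity cell}\label{s2}

We describe the limit dispersion curves in Section~\ref{s21} and estimate their distance from the perturbed ones in Section~\ref{s22}.

\subsection{The limit dispersion curves}\label{s21}

Put $\varpi^0=(-\frac12,\frac12)\times(0,H)$, $\varpi^\ee=\varpi^0\cap\Pi^\ee$ and $\Theta^\ee=\varpi^0\setminus\varpi^\ee$. Fix $R$ such that $|\xi_1|<R$ on $\overline\omega$. For $\ee\ge0$, let $H^1_\eta(\varpi^\ee)$ consist of the $H^1$ functions with $v(\frac12,x_2)=e^{i\eta}v(-\frac12,x_2)$. The numbers $\Lambda_p^\ee(\eta)$ are the eigenvalues of the operator $A^\ee(\eta)$ generated by the Dirichlet integral on this space. They are continuous in $\eta$. For $\ee=0$ the eigenpairs are
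\begin{equation}\label{limit}
U=e^{i\varkappa x_1}\phi_k(x_2),\qquad \Lambda=\varkappa^2+q_k^2,\qquad \varkappa\in\eta+2\pi\Z,\quad q_k=\pi k/H,\quad k\ge0,
\end{equation}
where $\phi_0=H^{-1/2}$ and $\phi_k=(2/H)^{1/2}\cos q_kx_2$ for $k\geq1$. The numbers $q_k^2$ are the \emph{cutoff values}. The mode $k$ \emph{propagates} at the energy $\lambda$ if $q_k^2<\lambda$, and then we write $\kappa_k=(\lambda-q_k^2)^{1/2}$.

The limit spectrum is $[0,\infty)$, so $\max\Lambda_p^0\ge\min\Lambda^0_{p+1}$ for every $p$. If both sides equal $\lambda$, we call $\lambda$ a \emph{touching value} of index $p$. Let $\Tt(H)\subset(0,\infty)$ be the set of touching values. It is finite in every bounded interval.

\begin{Lemma}\label{touch}
A number $\lambda>0$ belongs to $\Tt(H)$ if and only if the families $\{\kappa_k\}$ and $\{-\kappa_k\}$, taken over the propagating modes, coincide modulo $2\pi$, with multiplicities. Its index is then $p(\lambda)=\pi^{-1}\sum_k\kappa_k$.
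\end{Lemma}

\begin{proof}
The counting function
$$
\mathcal N(\lambda,\eta)=\#\{p:\Lambda^0_p(\eta)<\lambda\}=\sum_k\#\{j\in\Z:|\eta+2\pi j|<\kappa_k\}
$$
jumps by $-1$ at each $\eta=\kappa_k$ and by $+1$ at each $\eta=-\kappa_k$. Its mean value is $\pi^{-1}\sum_k\kappa_k$. Since $\lambda$ is an eigenvalue for only finitely many $\eta$, the inequalities $\Lambda_p^0\le\lambda\le\Lambda^0_{p+1}$ hold everywhere if and only if $\mathcal N(\lambda,\cdot)=p$ outside a finite set.
\end{proof}

\subsection{The convergence result}\label{s22}

Every $v\in H^1(\varpi^\ee)$ has an extension into the holes with $\|v\|_{H^1(\varpi^0)}\le C\|v\|_{H^1(\varpi^\ee)}$, see \cite[Section I.4]{OSY}. Denote the norm of $W^{1,1}(\varpi^0)$ by $\|\cdot\|_{1,1}$. Integrating the trace inequality on vertical segments over $|x_1|<R\ee$, we get
\begin{equation}\label{thin}
\|v\|_{L^1(\Theta^\ee)}\le C\ee\|v\|_{1,1},\qquad \|v\|_{L^2(\Theta^\ee)}\le C\ee^{1/2}\|v\|_{H^1(\varpi^0)}.
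\end{equation}

\begin{Lemma}\label{conv}
Uniformly in $p$ and $\eta$, we have $\big|(1+\Lambda_p^\ee(\eta))^{-1}-(1+\Lambda_p^0(\eta))^{-1}\big|\le C\ee^{1/2}$.
\end{Lemma}

\begin{proof}
Extend $\mathcal B^\ee=(A^\ee(\eta)+1)^{-1}$ by zero to $L^2(\varpi^0)$. Given $f,g\in L^2(\varpi^0)$, let $u=\mathcal B^0f$, and let $v$ be the $H^1$ extension of $(\mathcal B^\ee g)|_{\varpi^\ee}$. The integral identities for $u$ and $v$ give
$$
((\mathcal B^0-\mathcal B^\ee)f,g)_{\varpi^0}=(u,g)_{\Theta^\ee}+(f,v)_{\Theta^\ee}-(\nabla u,\nabla v)_{\Theta^\ee}-(u,v)_{\Theta^\ee}.
$$
By \eqref{limit}, $\|u\|_{H^2}\le C\|f\|$. Applying \eqref{thin} to $u$, $\nabla u$ and $v$, we obtain $\|\mathcal B^0-\mathcal B^\ee\|\le C\ee^{1/2}$. The minimax principle completes the proof.
\end{proof}

\section{The boundary layer phenomenon}\label{s3}

Two layers are needed. The first runs along the string of holes (Section~\ref{s31}). The second removes the flux which the first leaves on the walls (Section~\ref{s32}).

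\subsection{Integral characteristics}\label{s31}

Let $\Xi=\Pi\setminus\overline\omega$, with outward normal $\nu$. For $j=1,2$ there is a bounded real harmonic function $W^j$ in $\Xi$, $H$-periodic in $\xi_2$, with $\partial_\nu W^j=-\nu_j$ on $\partial\omega$. It is unique up to a constant and smooth in $\overline\Xi$, and its derivatives decay exponentially as $|\xi_1|\to\infty$. These facts are proved without any symmetry in \cite[Sections 3.1--3.3]{GNOP}, where our $W^1$ is called $W_0^1$. We extend $W^j$ smoothly into $\omega$, and then periodically to $\R^2$. Define
\begin{equation}\label{PQ}
Q_{ij}=(\nabla W^i,\nabla W^j)_\Xi,\qquad
P=|\omega|I+Q=\begin{pmatrix}2Hm_1&2Hm_2\\ 2Hm_2&|\omega|+M\end{pmatrix}.
\end{equation}
This agrees with the notation $m_1,m_2,M$ of \cite{GNOP}. Green's formula gives $Q_{ij}=-\int_{\partial\omega}\nu_iW^j\,ds$, and therefore
\begin{equation}\label{means}
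\int_\omega\partial_iW^j\,d\xi=Q_{ij},\qquad \int_\Xi\partial_2W^1\,d\xi=-2Hm_2.
\end{equation}

As is customary in homogenization, we introduce potentials for the fluxes. The field $F^j=\mathbf 1_\Xi(e_j+\nabla W^j)-e_j$, extended periodically, is bounded and divergence free in $\R^2$, and it decays exponentially in $\xi_1$. Hence
$$
F^j=\nabla^\perp Z^j:=(-\partial_2Z^j,\partial_1Z^j)
$$
with a Lipschitz function $Z^j$. The increment of $Z^j$ over one period is constant and tends to zero as $\xi_1\to\infty$. Thus $Z^j$ is periodic and bounded. Put
$$
\zeta(t)=\partial_1Z^1(t,0)=\partial_2W^1(t,0),\qquad \zeta_\ee(t)=\ee^{-1}\zeta(t/\ee).
$$
The function $\zeta$ decays exponentially with all its derivatives. The limits of $Z^1$ as $\xi_1\to\pm\infty$ do not depend on $\xi_2$, so \eqref{means} yields
\begin{equation}\label{flux}
\int_\R\zeta\,dt=\frac1H\int_\Pi\partial_1Z^1\,d\xi=-2m_2.
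\end{equation}
Under \eqref{symm}, we may take $W^1$ even and $W^2$ odd in $\xi_2$. Then $\zeta=0$ and $m_2=0$.

\subsection{The layer at the ends of the string}\label{s32}

The function
$$
G^\ee(x)=-\frac1\pi\int_\R\zeta_\ee(t)\log|x-(t,0)|\,dt
$$
is harmonic for $x_2>0$, and $-\partial_2G^\ee=\zeta_\ee$ for $x_2=0$. By \eqref{flux}, $G^\ee(x)=G^1(x/\ee)+\frac{2m_2}\pi\log\ee$. Since $\zeta$ is a Schwartz function, it follows that
\begin{equation}\label{G}
G^\ee(x)=\frac{2m_2}\pi\log(|x|+\ee)+O(1),\qquad |\nabla G^\ee(x)|\le\frac C{|x|+\ee}.
\end{equation}
Let $O_-=(0,0)$ and $O_+=(0,H)$. Let $L_-$ be the product of $G^\ee$ and a fixed cut-off function which equals $1$ near $O_-$ and is supported in $|x|<\frac13\min\{1,H\}$. Put $L_+(x)=L_-(x_1,H-x_2)$ and
$$
\ell_-(v)=\int_{-1/2}^{1/2}\zeta_\ee(t)\overline{v(t,0)}\,dt,\qquad
\ell_+(v)=\int_{-1/2}^{1/2}\zeta_\ee(t)\overline{v(t,H)}\,dt.
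$$
From \eqref{flux} and \eqref{G} we obtain $\ell_\mp(L_\pm)=0$ and
\begin{equation}\label{L1}
\ell_\pm(L_\pm)=\frac{4m_2^2}\pi|\log\ee|+O(1),\qquad
\|L_\pm\|_{1,1}+\|L_\pm\|_{L^2(\varpi^0)}+\|\nabla L_\pm\|_{L^2(\Theta^\ee)}\le C.
\end{equation}
For the last term we used $\ee\int_0^H(x_2+\ee)^{-2}dx_2\le1$. The functions $\Delta L_\pm$ are uniformly bounded, and so is $\partial_\nu L_\pm-\zeta_\ee$ on the wall containing $O_\pm$. Green's formula and the trace inequality in $W^{1,1}$ therefore give
\begin{equation}\label{L2}
(\nabla L_\pm,\nabla v)_{\varpi^0}=\ell_\pm(v)+O(\|v\|_{1,1}),\qquad v\in H^1(\varpi^0).
\end{equation}

\section{Asymptotic analysis near nodes}\label{s4}

In this section we reduce the model problem near any point of the limit dispersion curves to a matrix. We first state the result, and prove it in Sections~\ref{s41} and \ref{s42}.

Fix $\lambda>0$ and $\eta_0$ such that $\lambda=\Lambda^0_{p_0+1}(\eta_0)=\dots=\Lambda^0_{p_0+J}(\eta_0)$ has multiplicity $J\ge1$. We call $(\eta_0,\lambda)$ a \emph{node}. Let $U_j=e^{i\varkappa_jx_1}\phi_{k_j}$, $j=1,\dots,J$, be the corresponding eigenfunctions \eqref{limit}. Define the Hermitian forms
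\begin{align*}
\fb(U,V)&=\frac1H\int_0^H\big(\lambda|\omega|U\overline V-P\nabla U\cdot\nabla\overline V\big)\Big|_{x_1=0}dx_2,\\
\fc(U,V)&=\frac{4m_2^2}\pi\sum_\pm\partial_1U(O_\pm)\overline{\partial_1V(O_\pm)}
\end{align*}
and the $J\times J$ matrices
$$
D=\operatorname{diag}(2\varkappa_j),\qquad B=\big(\fb(U_i,U_j)\big),\qquad B^\ee=B-\ee|\log\ee|\,\big(\fc(U_i,U_j)\big).
$$
The eigenvalues of a Hermitian matrix $S$ are denoted by $\mu_1(S)\le\mu_2(S)\le\dots$.

\begin{Theorem}\label{node}
There is $\vartheta_0>0$ such that, for small $\ee$, $|\ee\psi|\le\vartheta_0$ and $j=1,\dots,J$,
\begin{equation}\label{nodeeq}
\Lambda^\ee_{p_0+j}(\eta_0+\ee\psi)=\lambda+\ee\mu_j(\psi D+B^\ee)+\ee^2\psi^2+O\big(\ee^2(1+|\psi|)\big).
\end{equation}
\end{Theorem}

\subsection{Approximate eigenfunctions and their discrepancy}\label{s41}

Put $\vartheta=\ee\psi$, $\eta=\eta_0+\vartheta$ and $a_\Lambda(u,v)=(\nabla u,\nabla v)_{\varpi^\ee}-\Lambda(u,v)_{\varpi^\ee}$. Let $U=e^{i\vartheta x_1}U_j$ for some $j$. This is an eigenfunction of $A^0(\eta)$ with eigenvalue $\Lambda=\lambda+2\varkappa_j\vartheta+\vartheta^2$. Take $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$, and set
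$$
g_i=\chi(x_1)\partial_iU,\qquad w=\sum_{i=1}^2g_iW^i(x/\ee),\qquad \tau_\pm=\pm\partial_1U(O_\pm),\qquad L=\sum_\pm\tau_\pm L_\pm,
$$
\begin{equation}\label{ansatz}
u_0=U+\ee w,\qquad u=u_0-\ee L.
\end{equation}
Both $u_0$ and $u$ belong to $H^1_\eta(\varpi^0)$, and $\|w\|_{L^\infty}+\|w\|_{1,1}\le C$.

\begin{Lemma}
For all $v\in H^1_\eta(\varpi^0)$,
\begin{align}
a_\Lambda(u_0,v)&=\ee\sum_\pm\tau_\pm\ell_\pm(v)+O(\ee\|v\|_{1,1}),\label{r0}\\
|a_\Lambda(u,v)|&\le C\ee\big(\|v\|_{1,1}+\|\nabla v\|_{L^2(\Theta^\ee)}\big).\label{r1}
\end{align}
\end{Lemma}

\begin{proof}
We evaluate $W^i,F^i,Z^i$ at $x/\ee$. Since $\chi=1$ on the holes, we have in $\varpi^0$
\begin{align*}
\mathbf 1_{\varpi^\ee}\nabla u_0&=\nabla U+\sum_ig_iF^i+\ee\mathbf 1_{\varpi^\ee}\sum_iW^i\nabla g_i\\
&=\nabla U+\ee\nabla^\perp\Phi+\ee\sum_i\big(\mathbf 1_{\varpi^\ee}W^i\nabla g_i-Z^i\nabla^\perp g_i\big),\qquad \Phi=\sum_ig_iZ^i.
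\end{align*}
The last sum is uniformly bounded. By \eqref{thin},
$$
(\nabla U,\nabla v)_{\varpi^0}=\Lambda(U,v)_{\varpi^0}=\Lambda(u_0,v)_{\varpi^\ee}+O(\ee\|v\|_{1,1}).
$$
The field $\nabla^\perp\Phi$ is divergence free and vanishes near $x_1=\pm\frac12$, so
$$
(\nabla^\perp\Phi,\nabla v)_{\varpi^0}=\int_{-1/2}^{1/2}\partial_1\Phi\,\overline v\,dx_1\Big|_{x_2=0}^{x_2=H}.
$$
On the walls $g_2=0$. Moreover, $H/\ee$ is a multiple of the period $H$, and $t\zeta_\ee(t)$ is uniformly bounded. Hence $\partial_1\Phi=\partial_1U(O_\pm)\zeta_\ee+O(1)$ on the wall containing $O_\pm$. This proves \eqref{r0}.

By \eqref{L1}, \eqref{L2} and the embedding $W^{1,1}(\varpi^0)\subset L^2(\varpi^0)$,
$$
a_\Lambda(L_\pm,v)=\ell_\pm(v)+O\big(\|v\|_{1,1}+\|\nabla v\|_{L^2(\Theta^\ee)}\big).
$$
The terms $\ell_\pm(v)$ thus cancel in $a_\Lambda(u,v)$, and \eqref{r1} follows.
\end{proof}

\subsection{Asymptotics of the eigenvalues}\label{s42}

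Let $U'$ be another of the $J$ eigenfunctions, possibly equal to $U$, and mark the objects built from it by a prime. Then
\begin{equation}\label{gram}
(u,u')_{\varpi^\ee}=(U,U')_{\varpi^0}+O(\ee)
\end{equation}
and
$$
a_\Lambda(u,u')=a_\Lambda(u_0,U')+\ee a_\Lambda(u_0,w')-\ee a_\Lambda(u,L')-\ee a_\Lambda(L,u_0').
$$
The second and third terms are $O(\ee^2)$, by \eqref{r0}, \eqref{r1} and \eqref{L1}. Since $\Lambda-\Lambda'=O(|\vartheta|)$, formulas \eqref{r0} and \eqref{L1} give for the fourth term
$$
a_\Lambda(L,u_0')=\overline{a_{\Lambda'}(u_0',L)}+O(|\vartheta|)=\ee|\log\ee|\,\fc(U,U')+O(\ee+|\vartheta|).
$$
In the first term we use the equation for $U'$ in the whole rectangle:
$$
a_\Lambda(u_0,U')=(\Lambda'-\Lambda)(u_0,U')_{\varpi^0}+\Lambda(u_0,U')_{\Theta^\ee}-(\nabla u_0,\nabla U')_{\Theta^\ee}.
$$
The first summand is $O(\ee|\vartheta|)$, because $(\Lambda'-\Lambda)(U,U')_{\varpi^0}=0$. By \eqref{means}, the $k$-th hole contributes
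$$
\ee^2\big(\Lambda|\omega|U\overline{U'}-P\nabla U\cdot\nabla\overline{U'}\big)(0,\ee kH)+O(\ee^3)
$$
to the other two. These contributions form a Riemann sum with step $\ee H$. Collecting the terms and using \eqref{gram}, we arrive at
\begin{equation}\label{energy}
a_\lambda(u,u')=(\Lambda-\lambda)(U,U')_{\varpi^0}+\ee\fb(U,U')-\ee^2|\log\ee|\,\fc(U,U')+O(\ee^2+\ee|\vartheta|).
\end{equation}
Within the same error, $\fb$ and $\fc$ may be evaluated at $\vartheta=0$.

Let $\ee$ and $\vartheta_0$ be small. By Lemma~\ref{conv}, all eigenvalues of $A^\ee(\eta)$ other than $\Lambda^\ee_{p_0+1},\dots,\Lambda^\ee_{p_0+J}$ stay at a fixed positive distance from $\Lambda$. In $L^2(\varpi^\ee)$, write $u=e+f$, where $e$ lies in the spectral subspace of these $J$ eigenvalues and $f$ is orthogonal to it. Let $v$ be obtained from $f$ by changing the signs of its Fourier coefficients with indices $p\le p_0$. Applying \eqref{r1} to the extension of $v$, we get
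$$
c\|f\|^2_{H^1(\varpi^\ee)}\le a_\Lambda(u,v)\le C\ee\|f\|_{H^1(\varpi^\ee)}.
$$
Thus $\|f\|_{H^1(\varpi^\ee)}\le C\ee$. By orthogonality, \eqref{gram} and \eqref{energy} remain true with $e,e'$ in place of $u,u'$.

The $J$ functions $e$ therefore form a basis of the spectral subspace. Their Gram matrix is $\Gamma=I+O(\ee)$, and the matrix of $a_\lambda$ in this basis is
$$
S=\vartheta D+\vartheta^2I+\ee B^\ee+O(\ee^2+\ee|\vartheta|).
$$
The numbers $\Lambda^\ee_{p_0+j}(\eta)-\lambda$ are the eigenvalues of $\Gamma^{-1/2}S\Gamma^{-1/2}=S+O(\ee^2+\ee|\vartheta|)$. This proves Theorem~\ref{node}.\qed

\section{Locating the touching values}\label{s5}

This section concerns only the limit problem. After an arithmetic preparation in Sections~\ref{s51} and \ref{s52}, we describe $\Tt(H)$ in Section~\ref{s53} and bound the overlap of high bands from below in Section~\ref{s54}.

\subsection{Two elliptic curves}\label{s51}

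\begin{Lemma}\label{curves}
Let $E$ be one of the curves $Y^2=X^3+(\mathsf aX+\mathsf b)^2$ given by
\begin{align*}
E_1:\quad Y^2&=(X+4)(X+9)(X+36),&(\mathsf a,\mathsf b)&=(7,36),\\
E_2:\quad Y^2&=(X+9)(X+16)(X+144),&(\mathsf a,\mathsf b)&=(13,144).
\end{align*}
Then $2E(\Q)$ consists of the neutral element and the points $(0,\pm\mathsf b)$.
\end{Lemma}

\begin{proof}
We use descent by $2$-isogeny \cite[Chapter III]{ST}. The square-free divisors $e$ of $b$, of either sign, for which
$$
w^2=eu^4+au^2v^2+(b/e)v^4
$$
has an integer solution with $u,v$ coprime form a subgroup $\alpha(a,b)$ of $\Q^*/\Q^{*2}$. The rank of $Y^2=X(X^2+aX+b)$ satisfies $2^{\rm rank}=\frac14|\alpha(a,b)|\,|\alpha(-2a,a^2-4b)|$.

After a shift of $X$, the curve $E_1$ has $(a,b)=(37,160)$. For $e=-1$ the right-hand side is congruent to $-(u^2+v^2)^2\equiv2$ modulo $3$. So $\alpha(37,160)$ is a proper subgroup of a group of order $8$. For $\alpha(-74,729)$, negative $e$ are excluded by sign. For $e=3$, the number $3u^4-74u^2v^2+243v^4$ is $3$ modulo $4$ if $uv$ is even, and $12$ modulo $16$ otherwise. Hence this group is trivial, and the rank is zero.

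The curve $E_2$ has $(a,b)=(142,945)$, and the equation reads
$$
ew^2=(eu^2+7v^2)(eu^2+135v^2).
$$
If $e\not\equiv1$ modulo $8$, the first factor is not divisible by $8$. The factors differ by $128v^2$, so their ratio is a $2$-adic square. Then so is $e$, a contradiction. Thus $e\in\{1,-7,-15,105\}$. For $\alpha(-284,2^{14})$, negative $e$ are again excluded, and for $e=2$ the right-hand side is congruent to $2(u^2+v^2)^2\equiv2$ modulo $3$. The rank is zero here too.

Each curve has three rational points of order $2$, and the inflection points $(0,\pm\mathsf b)$ have order $3$. The reduction modulo $11$ is good and has at most $23$ points. Torsion injects into it, so $E(\Q)\cong\Z/2\times\Z/6$.
\end{proof}

\subsection{Five modes cannot be paired}\label{s52}

We pass to the variables
$$
r=\frac{\sqrt\lambda}{2\pi},\qquad y=\frac1{4H^2},\qquad z=\frac{r^2}y=\frac{\lambda H^2}{\pi^2},\qquad t_k=\frac{\kappa_k}{2\pi},
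$$
so that $t_k^2=y(z-k^2)$. If $t_k+t_l=n$, then
\begin{equation}\label{tk}
t_k=\frac n2+\frac{(l^2-k^2)y}{2n}
\end{equation}
and
\begin{equation}\label{pair}
f_{k,l,n}(y)=4r^2,\qquad\text{where}\quad f_{k,l,n}(s)=n^2+2(k^2+l^2)s+\frac{(l^2-k^2)^2}{n^2}s^2.
\end{equation}
Given $y,r>0$, we call a set $\{k,l\}$ of non-negative integers a \emph{pair} if \eqref{pair} holds for some $n\in\N$. We allow $k=l$. By Lemma~\ref{touch}, at a touching value every propagating mode belongs to a pair. Conversely, for any pair the square of the right-hand side of \eqref{tk} equals $y(z-k^2)$. In particular, $z\ge k^2$ and, by symmetry, $z\ge l^2$. Note that the polynomial $f_{k,l,n}$ determines $\{k,l\}$.

\begin{Lemma}\label{five}
If each of $0,1,2,3$ belongs to a pair, then $y$ and $z$ are irrational, and $4$ belongs to no pair.
\end{Lemma}

\begin{proof}
There are at least two different pairs. Subtracting their equations \eqref{pair}, we see that $\mathbb K=\Q(y)$ has degree at most $2$. Define $t_0,\dots,t_3\in\mathbb K$ by \eqref{tk}. For $X=-36/z$ we have
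$$
X+4=(2t_3/t_0)^2,\qquad X+9=(3t_2/t_0)^2,\qquad X+36=(6t_1/t_0)^2.
$$
A $\mathbb K$-point of an elliptic curve $Y^2=\prod_{i=1}^3(X-e_i)$, $e_i\in\mathbb K$, is twice a $\mathbb K$-point if all $X-e_i$ are squares in $\mathbb K$ \cite[Theorem 4.2]{Kn}. Hence $-36/z$ is the abscissa of a point of $2E_1(\mathbb K)$. It is not zero, so Lemma~\ref{curves} shows that $\mathbb K\ne\Q$.

Suppose that $z$ is rational. For each pair, $f_{k,l,n}(s)-4zs$ is then a non-zero constant multiple of the minimal polynomial of $y$. In particular $k\ne l$; let $k<l$. Put $\varrho=(z-l^2)/(z-k^2)\in[0,1)$. The square of the middle coefficient of this polynomial, divided by four times the product of the other two, equals $(1+\varrho)^2/(1-\varrho)^2$. So $\varrho$ is the same for all pairs, and $\varrho\ne0$ because the discriminant does not vanish. Consequently $l^2-\varrho k^2=(1-\varrho)z$ is the same for all pairs.

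A pair containing $0$ shows that this common value is an integer, which excludes $k=1$. Hence $\{0,1\}$ is a pair, and the common value is $1$. But $\{0,2\}$ gives the value $4$, and $\{2,l\}$ with $l\ge3$ gives a value above $5$. Thus $2$ belongs to no pair, a contradiction. So $z$ is irrational; let $z'$ be its conjugate in $\mathbb K$.

Suppose finally that $4$ belongs to a pair, so that $t_4\in\mathbb K$. For $X=-144/z$,
$$
X+9=(3t_4/t_0)^2,\qquad X+16=(4t_3/t_0)^2,\qquad X+144=(12t_1/t_0)^2.
$$
On each of the two curves we now have a point $\mathsf P\in2E(\mathbb K)$ with irrational abscissa $-\mathsf b/z$. The sum of $\mathsf P$ and its conjugate lies in $2E(\Q)$ and is not the neutral element. By Lemma~\ref{curves}, after replacing $\mathsf P$ by $-\mathsf P$ if necessary, both points lie on a line $Y=\mathsf cX+\mathsf b$. Their abscissas $-\mathsf b/z$ and $-\mathsf b/z'$ are then the roots of
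$$
X^2+(\mathsf a^2-\mathsf c^2)X+2\mathsf b(\mathsf a-\mathsf c).
$$
Therefore $z+z'=(\mathsf a+\mathsf c)/2$ and $zz'=\mathsf b/(2\mathsf a-2\mathsf c)$. Eliminating $\mathsf c$ on each curve, we find
$$
zz'(7-z-z')=9,\qquad zz'(13-z-z')=36.
$$
This gives $zz'=9/2$ and $z+z'=5$, which contradicts $z\ge16$.
\end{proof}

\subsection{The list of touching values}\label{s53}

By Lemma~\ref{touch}, for every $H$ the set $\Tt(H)$ contains the numbers
\begin{equation}\label{list}
\pi^2p^2\quad(pH<1),\qquad\qquad \lambda_n=\pi^2\Big(n+\frac1{4nH^2}\Big)^2\quad(1<2nH<2+\sqrt3),
\end{equation}
where $p,n\in\N$. Their indices are $p$ and $2n$. Indeed, at $\pi^2p^2$ only the mode $0$ propagates. The numbers $\lambda_n$ are exactly the solutions of $\kappa_0+\kappa_1=2\pi n$ with $1<z<4$, and at $\lambda_n$
\begin{equation}\label{k01}
\kappa_0=\pi n+\frac\pi{4nH^2},\qquad \kappa_1=\pi n-\frac\pi{4nH^2}.
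\end{equation}
Let $\mathcal E$ be the set of widths $H$ such that $H^{-2}\in\N$ or $\Tt(H)$ contains a point $\lambda\ge4\pi^2/H^2$.

\begin{Proposition}\label{values}
\begin{enumerate}
\item[(i)] $\Tt(H)\subset(0,16\pi^2/H^2)$. If $\kappa_k\in\pi\N$ for all propagating modes, then $\lambda<9\pi^2/H^2$.
\item[(ii)] The set $\mathcal E\cap[H_0,\infty)$ is finite for every $H_0>0$. If $H\notin\mathcal E$, then \eqref{list} exhausts $\Tt(H)$, and $\kappa_0\notin\pi\N$ at each $\lambda_n$.
\item[(iii)] $\Tt(H)$ is empty for $H>1+\sqrt3/2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Lemma~\ref{five} excludes both $z>16$ and $z=16$. If all $t_k$ are rational, it also excludes $z>9$, since $y=t_0^2-t_1^2$. For $z=9$ the ratio $t_1/t_0$ is irrational.

(ii) By (i), the relations $t_k+t_l=n$ at a touching value have $k,l\le3$ and $n\le2r<4/H$. If $z>4$, there are two different pairs, and $y$ is a root of the difference of their polynomials. If $z=4$, it is a root of some $f_{k,l,n}(s)-16s$. For $H\ge H_0$ these are finitely many non-zero polynomials. Now let $H\notin\mathcal E$. A touching value with $z\le1$ equals $\pi^2p^2$, and $pH\ne1$. If $1<z<4$, then $\kappa_0$ and $\kappa_1$ cannot both lie in $\pi\N$, because $\kappa_0^2-\kappa_1^2=\pi^2H^{-2}$. Hence $\kappa_0+\kappa_1\in2\pi\N$ and $\kappa_0\notin\pi\N$.

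(iii) Here $\sqrt y<2-\sqrt3$. If $z\le1$, then $2t_0<1$. If $1<z\le4$, then $2t_1<t_0+t_1\le(2+\sqrt3)\sqrt y<1$. In both cases Lemma~\ref{touch} excludes touching. There remain touching values with $K=3$ or $K=4$ propagating modes, for which $t_0<4\sqrt y<3/2$. If $t_0<1$, every integer sum $t_k+t_l$ equals $1$. If $t_0\ge1$, then $t_k^2\ge1-9y>1/4$, and every integer sum equals $2$. In either case monotonicity forces $t_0+t_{K-1}=t_1+t_{K-2}$. This contradicts the strict concavity of $k\mapsto t_k$.
\end{proof}

\subsection{A bound for the overlap of the bands}\label{s54}

\begin{Proposition}\label{overlap}
There is $\lambda_*=\lambda_*(H)$ such that, for $\lambda\ge\lambda_*$, no index $p$ satisfies both $\max\Lambda_p^0\le\lambda+\lambda^{-55}$ and $\min\Lambda^0_{p+1}\ge\lambda-\lambda^{-55}$.
\end{Proposition}

\begin{proof}
Suppose that such a $p$ exists and that $r$ is large. Consider the set of $\eta$ for which some limit eigenvalue lies within $\lambda^{-55}$ of $\lambda$. By \eqref{limit}, it is a union of $O(r)$ arcs of length $O(r^{-55})$. Outside this set $\mathcal N(\lambda,\eta)=p$, so the jumps of $\mathcal N(\lambda,\cdot)$ cancel on each of its components. Hence, for $k=0,\dots,4$, there are integers $l_k=O(r)$ and $n_k\asymp r$ with
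$$
t_k+t_{l_k}=n_k+O(r^{-54}).
$$
Put $f_k=f_{k,l_k,n_k}$. Identity \eqref{pair} holds with the real number $t_k+t_{l_k}$ in place of $n$, and $\partial_nf_{k,l_k,n}(y)=O(r)$ for $n\asymp r$. Thus $f_k(y)=4r^2+O(r^{-53})$.

The polynomials $g_k=n_0^2n_k^2(f_k-f_0)$ have degree at most $2$ and integer coefficients of size $O(r^6)$, and $g_k(y)=O(r^{-49})$. One of them, say $g$, is not zero, since five indices cannot lie in one set $\{k,l\}$. It is not constant, because $|g(y)|<1$. So it has a root $y_*=y+O(r^{-49/2})$. A non-real root would have imaginary part of modulus at least $cr^{-6}$. Hence $y_*$ is real and positive, and $g_k(y_*)=O(r^{-37/2})$ for all $k$.

On the other hand, $g_k(y_*)\ne0$ implies $|g_k(y_*)|\ge cr^{-18}$. For rational $y_*$ this holds because its denominator is $O(r^6)$. Otherwise, let $a$ be the leading coefficient of $g$ and $y_*'$ its other root. The resultant $a^2g_k(y_*)g_k(y_*')$ is a non-zero integer. Also $a^2g_k(y_*')=O(r^{18})$, since $a$ and $ay_*'$ are $O(r^6)$. This gives the claimed lower bound.

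It follows that $f_0(y_*)=\dots=f_4(y_*)>0$, contrary to Lemma~\ref{five}.
\end{proof}

\section{The symmetry assumption and its consequences}\label{s6}

Under \eqref{symm} the transversal modes do not interact. This leads to a necessary condition for a gap which remains valid at high energies.

\begin{Lemma}\label{strip}
Assume \eqref{symm}. There are $c,C>0$ such that, if $\ee$ is small, $0<\lambda\le c\ee^{-2}$ and $\lambda\notin\sigma(A^\ee)$, then
$$
\operatorname{dist}(\kappa_k,\pi\Z)\le C\ee\lambda/\kappa_k\qquad\text{for every propagating mode }k.
$$
\end{Lemma}

\begin{proof}
Take $c<\pi^2/H^2$, so that $k<N$. Consider the Laplacian in the thin cell $T=\{x\in\varpi^\ee:x_2<\ee H\}$, with quasi-periodicity $e^{i\eta}$ in $x_1$ and the Neumann condition on the hole. On the horizontal sides we impose quasi-periodicity with multiplier $e^{i\pi k/N}$ if $k\ge1$, and the Neumann condition if $k=0$.

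Every eigenvalue of this problem lies in $\sigma(A^\ee)$. For $k=0$, extend an eigenfunction $V$ by successive even reflections. For $k\ge1$, extend it quasi-periodically in $x_2$ and take $V(x_1,x_2)+V(x_1,-x_2)$. This function is even about both walls. It is not zero, because its two terms have different multipliers. By \eqref{symm}, both constructions respect the perforation. Consequently the number $n$ of negative eigenvalues of the form
$$
\mathfrak q[V]=\|\nabla V\|^2_{L^2(T)}-\lambda\|V\|^2_{L^2(T)}
$$
does not depend on $\eta$.

We compare $\mathfrak q$ with $\mathfrak q_b[f]=\ee H\int(|f'|^2-\kappa_k^2|f|^2)$ on an interval of length $b$, with quasi-periodicity $e^{i\eta}$. The number of negative eigenvalues of $\mathfrak q_b$ has mean value $\kappa_kb/\pi$ over $\eta$. For $V=f(x_1)e^{iq_kx_2}$ with $f$ constant on $|x_1|\le R\ee$, deleting this segment gives $\mathfrak q[V]\le\mathfrak q_{1-2R\ee}[f]$. Therefore $\pi n\ge\kappa_k(1-2R\ee)$.

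For an arbitrary $V$, put $v=e^{-iq_kx_2}V$. For $|x_1|\ge R\ee$, let $f(x_1)$ be the mean of $v$ over the cross-section, and put $f_\pm=f(\pm R\ee)$. The other transversal Fourier modes of $V$ have wave numbers of modulus at least $\pi/(\ee H)$. They contribute non-negatively to $\mathfrak q$ in this region. In the remaining part $T'=T\cap\{|x_1|<R\ee\}$, the rescaled trace and Poincar\'e inequalities give
$$
|f_+-f_-|^2\le C\|\nabla v\|^2_{L^2(T')},\qquad
\|v\|^2_{L^2(T')}\le C\ee^2\big(\|\nabla v\|^2_{L^2(T')}+|f_+|^2+|f_-|^2\big).
$$
If $c$ is small, the contribution of $T'$ to $\mathfrak q[V]$ is thus at least
$$
\tfrac12\|\nabla v\|_{L^2(T')}^2-2\lambda\|v\|_{L^2(T')}^2\ge c'|f_+-f_-|^2-C'\ee^2\lambda(|f_+|^2+|f_-|^2).
$$
Join $f_-$ to $f_+$ linearly on an inserted segment of length $\rho=C''\ee\lambda/\kappa_k^2\ge C''\ee$. This segment contributes at most
$$
\ee H\big(\rho^{-1}|f_+-f_-|^2-\tfrac16\kappa_k^2\rho\,(|f_+|^2+|f_-|^2)\big)
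$$
to the one-dimensional form. For large $C''$ we obtain $\mathfrak q[V]\ge\mathfrak q_{1-2R\ee+\rho}[f]$. Since $f$ depends linearly on $V$, this gives $\pi n\le\kappa_k(1+\rho)$. The two bounds for $\pi n$ prove the lemma.
\end{proof}

\section{Opening the spectral gaps}\label{s7}

We give the general result in Section~\ref{s71} and explicit formulas in Section~\ref{s72}. Symmetric holes are treated in Section~\ref{s73}. Section~\ref{s74} shows that the constants $16$ and $9$ are optimal.

\subsection{Arbitrary holes and arbitrary width}\label{s71}

Let $\lambda\in\Tt(H)$. By Lemma~\ref{touch}, at each of the finitely many nodes $(\eta_0,\lambda)$ the matrix $D$ has the same number $d=d(\eta_0)$ of positive and of negative entries. It also has one zero diagonal entry if $\lambda$ is a cutoff value and $\eta_0=0$. With the convention $\mu_0=-\infty$, put
\begin{equation}\label{mupm}
\mu_-^\ee=\max_{\eta_0}\,\sup_{\psi\in\R}\mu_d(\psi D+B^\ee),\qquad
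\mu_+^\ee=\min_{\eta_0}\,\inf_{\psi\in\R}\mu_{d+1}(\psi D+B^\ee).
\end{equation}
Define $\mu_\pm$ in the same way with $B$ in place of $B^\ee$. These numbers are finite, and $\mu_\pm^\ee=\mu_\pm+O(m_2^2\,\ee|\log\ee|)$.

\begin{Theorem}\label{main}
Let $H>0$ and $\omega$ be arbitrary. For small $\ee$, every open gap meeting $[0,\ee^{-1/120}]$ is one of the gaps $\gamma^\ee_{p(\lambda)}$, where $\lambda$ runs over the finite set $\Tt(H)\subset(0,16\pi^2/H^2)$. For $\lambda\in\Tt(H)$ and $p=p(\lambda)$,
\begin{equation}\label{edges}
\max\Lambda_p^\ee=\lambda+\ee\mu_-^\ee+O(\ee^2),\qquad
\min\Lambda_{p+1}^\ee=\lambda+\ee\mu_+^\ee+O(\ee^2),
\end{equation}
where the last remainder is replaced by $o(\ee)$ if $\lambda$ is a cutoff value. In particular, $\gamma_p^\ee$ is open if $\mu_-<\mu_+$ and closed if $\mu_->\mu_+$.
\end{Theorem}

\begin{proof}
Let $\lambda\in\gamma_p^\ee$ and $\lambda_*\le\lambda\le\ee^{-1/120}$. Lemma~\ref{conv} gives
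$$
\max\Lambda_p^0\le\lambda+C\ee^{1/2}\lambda^2,\qquad \min\Lambda_{p+1}^0\ge\lambda-C\ee^{1/2}\lambda^2.
$$
For small $\ee$ we have $C\ee^{1/2}\lambda^2\le\lambda^{-55}$, which contradicts Proposition~\ref{overlap}. Only boundedly many indices $p$ can give gaps meeting $[0,\lambda_*]$. If $\max\Lambda_p^0>\min\Lambda^0_{p+1}$, this inequality persists for small $\ee$. The first assertion follows.

Now let $\lambda\in\Tt(H)$ and $p=p(\lambda)$. Outside fixed neighborhoods of the nodes, Lemma~\ref{conv} gives $\Lambda_p^\ee\le\lambda-c$ and $\Lambda^\ee_{p+1}\ge\lambda+c$. At a node we have $p=p_0+d$, as one sees by evaluating $\mathcal N(\lambda,\eta)$ for $\eta$ close to $\eta_0$. Thus $\Lambda_p^\ee$ and $\Lambda^\ee_{p+1}$ are given by \eqref{nodeeq} with $j=d$ and $j=d+1$. If $d=0$, then $\Lambda_p^\ee\le\lambda-c$ near that node too.

By Weyl's inequality, $\mu_d(\psi D+B^\ee)\le C-c|\psi|$. If $D$ is invertible, also $\mu_{d+1}(\psi D+B^\ee)\ge c|\psi|-C$. For small $\vartheta_0$ and $\ee$, the terms $\ee^2\psi^2+O(\ee^2|\psi|)$ in \eqref{nodeeq} are at most $c\ee|\psi|/2$ in modulus. Hence the extrema in \eqref{mupm}, and those of the band functions near the node, are attained for $\psi$ in a fixed bounded interval. There \eqref{nodeeq} has accuracy $O(\ee^2)$.

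It remains to consider $\Lambda_{p+1}^\ee$ when $D$ is singular. The lower bound follows from \eqref{nodeeq}, because $\psi^2-C|\psi|$ is bounded below. For the upper bound, take a fixed $\psi$ at which $\mu_{d+1}(\psi D+B)$ is arbitrarily close to its infimum.
\end{proof}

\subsection{Bragg and non-Bragg gaps}\label{s72}

We evaluate \eqref{mupm} at a node where one ascending and one descending curve cross, and no other curve passes.

Suppose first that both belong to one mode $k$, so that $\kappa_k\in\pi\N$. In the basis $\sqrt2\cos(\kappa_kx_1)\phi_k$, $\sqrt2\sin(\kappa_kx_1)\phi_k$, the matrix $D$ is off-diagonal, with entries of modulus $2\kappa_k$. The matrix $B$ is diagonal, with entries
\begin{equation}\label{cs}
c_k=\frac2H\big(|\omega|\kappa_k^2-Mq_k^2\big),\qquad s_k=-4m_1\kappa_k^2.
\end{equation}
The form $\fc$ is also diagonal, with entries $0$ and $16\pi^{-1}m_2^2\kappa_k^2\phi_k(0)^2$. The extrema over $\psi$ are attained at $\psi=0$.

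Suppose next that the eigenfunctions are $U_1=e^{\pm i\kappa_kx_1}\phi_k$ and $U_2=e^{\mp i\kappa_lx_1}\phi_l$, with $k<l$. The diagonal entries of $B$ are $b_k$ and $b_l$, where
\begin{equation}\label{bk}
b_k=-(Q_{11}\kappa_k^2+Q_{22}q_k^2)/H.
\end{equation}
The integral $\int_0^H\phi_k'\phi_l\,dx_2$ equals $2\phi_k(0)\phi_l(0)k^2/(l^2-k^2)$ for odd $k+l$, and vanishes for even $k+l$. The same holds with $k$ and $l$ interchanged. Hence
\begin{equation}\label{coupling}
|B_{12}^\ee|=\phi_k(0)\phi_l(0)\times
\begin{cases}
4|m_2|\,\dfrac{\kappa_kl^2-\kappa_lk^2}{l^2-k^2},&k+l\text{ odd},\\[8pt]
8\pi^{-1}m_2^2\,\kappa_k\kappa_l\,\ee|\log\ee|,&k+l\text{ even}.
\end{cases}
\end{equation}
Both expressions are positive if $m_2\ne0$. The equation $\det(\psi D+B^\ee-\mu)=0$ is quadratic in $\psi$. Its discriminant shows that $\sup\mu_1$ and $\inf\mu_2$ are the two numbers
\begin{equation}\label{two}
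\frac{\kappa_lB_{11}^\ee+\kappa_kB_{22}^\ee\mp2\sqrt{\kappa_k\kappa_l}\,|B_{12}^\ee|}{\kappa_k+\kappa_l}.
\end{equation}

\begin{Theorem}\label{explicit}
Let $\omega$ be arbitrary and let $\ee$ be small.
\begin{enumerate}
\item[(i)] For every $p\in\N$ with $pH<1$, the gap $\gamma_p^\ee$ is open, and
\begin{equation}\label{bragg}
\begin{aligned}
\max\Lambda_p^\ee&=\pi^2p^2\Big(1-4m_1\ee-\frac{16m_2^2}{\pi H}\ee^2|\log\ee|\Big)+O(\ee^2),\\
\min\Lambda_{p+1}^\ee&=\pi^2p^2\Big(1+\frac{2|\omega|}H\ee\Big)+O(\ee^2).
\end{aligned}
\end{equation}
\item[(ii)] Let $1<2nH<2+\sqrt3$, let $\kappa_0,\kappa_1$ be given by \eqref{k01}, and let $\kappa_0\notin\pi\N$. Then
$$
|\gamma_{2n}^\ee|=\frac{8\sqrt2\,|m_2|}{\pi nH}\,\kappa_0^{3/2}\kappa_1^{1/2}\,\ee+O(\ee^2).
$$
If $m_2\ne0$, this gap is open, and its midpoint is
$$
\lambda_n-\ee\frac{\kappa_0}H\big(Q_{11}\kappa_1+M(\kappa_0-\kappa_1)\big)+O(\ee^2|\log\ee|).
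$$
\item[(iii)] If $H\notin\mathcal E$, no other gap meets $[0,\ee^{-1/120}]$. For $m_2\ne0$ the number of open gaps in this range is then \eqref{count}.
\item[(iv)] If $m_2\ne0$, there is an open gap for every $H<1+\sqrt3/2$. If $H>1+\sqrt3/2$, then $[0,\ee^{-1/120}]\subset\sigma(A^\ee)$, whatever the hole.
\end{enumerate}
\end{Theorem}

\begin{proof}
In (i) there is one node, and we apply \eqref{edges} and \eqref{cs} with $k=0$, including the entries of $\fc$. In (ii) there are two nodes, $\eta_0=\pm\kappa_0$, and we apply \eqref{bk}--\eqref{two} with $(k,l)=(0,1)$. Assertion (iii) and the second part of (iv) follow from Theorem~\ref{main} and Proposition~\ref{values}. For the first part of (iv), use (i) if $H<1$. Otherwise use (ii) with $n=1$, for which $\pi<\kappa_0<2\pi$.
\end{proof}

\subsection{Symmetric holes}\label{s73}

Let $\Tt_{\rm s}(H)$ be the set of $\lambda>0$ at which $\kappa_k\in\pi\N$ for all propagating modes. It is a subset of $\Tt(H)\cap(0,9\pi^2/H^2)$. For such $\lambda$, let $I_k$ be the closed interval with endpoints \eqref{cs} if the mode $k$ propagates, and let $I_k=(-\infty,-M\lambda/H]$ if $q_k^2=\lambda$. Denote the intersection of these intervals by $I(\lambda)$.

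\begin{Theorem}\label{symmetric}
Assume \eqref{symm}. There is $c>0$ such that, for small $\ee$, every open gap meeting $[0,c\ee^{-2}]$ is one of the gaps $\gamma^\ee_{p(\lambda)}$ with $\lambda\in\Tt_{\rm s}(H)$. Such a gap is closed if $I(\lambda)$ is empty. It is open if $I(\lambda)$ has positive length, and then $[\mu_-,\mu_+]=I(\lambda)$. If $H^{-2}\notin\N$, exactly $\lfloor1/H\rfloor$ open gaps meet $[0,c\ee^{-2}]$, namely those in \eqref{bragg}.
\end{Theorem}

\begin{proof}
We have $\kappa_0-\kappa_k=q_k^2/(\kappa_0+\kappa_k)$. For large $\lambda$, the numbers $\kappa_k$ with $k\le C\lambda^{1/4}$ therefore sweep an interval longer than $\pi$ in steps $O(\lambda^{-1/4})$. One of them satisfies $\kappa_k\ge\sqrt\lambda/2$ and $\operatorname{dist}(\kappa_k,\pi\Z)\ge\pi/4$. For small $c$, Lemma~\ref{strip} then excludes gaps between a fixed constant and $c\ee^{-2}$. By Theorem~\ref{main}, the remaining gaps shrink to touching values. Letting $\ee\to0$ in Lemma~\ref{strip}, we see that these values belong to $\Tt_{\rm s}(H)$.

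Let $\lambda\in\Tt_{\rm s}(H)$. Since $m_2=0$, the matrices $\psi D+B^\ee=\psi D+B$ split into one block for each mode. The two eigenvalues of the block of a propagating mode sweep the two closed half-lines on either side of $I_k$. The block of a mode with $q_k^2=\lambda$ is the number $-M\lambda/H$. Hence $\{\mu:\mu_-<\mu<\mu_+\}$ is the interior of $I(\lambda)$. The assertion on open gaps follows from Theorem~\ref{main}.

To prove the assertion on closed gaps, extend functions evenly and $2H$-periodically in $x_2$, and let $\mathcal S$ be the half-sum of the shifts by $\pm\ee H$ in $x_2$. By \eqref{symm}, this self-adjoint operator commutes with $A^\ee(\eta)$. Here $L=0$, and the parity of $W^1,W^2$ shows that the function \eqref{ansatz} built from $\phi_k$ satisfies $\mathcal Su=\cos(\pi k/N)u$. The matrices $\Gamma$ and $S$ of Section~\ref{s42} are thus exactly block diagonal. So \eqref{nodeeq} holds for each block separately, with eigenvalues continuous in $\eta$.

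By the intermediate value theorem, $\lambda+\ee\mu\in\sigma(A^\ee)$ for small $\ee$, uniformly for $\mu$ in a compact set disjoint from $I_k$. For a mode with $q_k^2=\lambda$, this uses the term $\ee^2\psi^2$ in \eqref{nodeeq}. If $I(\lambda)$ is empty, every bounded interval is covered by finitely many such compact sets. In view of \eqref{edges}, the gap is closed.

Finally, if $H^{-2}\notin\N$, then $\Tt_{\rm s}(H)=\{\pi^2p^2:pH<1\}$, because $\kappa_0^2-\kappa_1^2=\pi^2H^{-2}$.
\end{proof}

\subsection{Optimality of the constants}\label{s74}

\begin{Proposition}
There are $H$ and $\omega$ for which a gap of width of order $\ee$ opens at a value $\lambda$ with $\lambda H^2/\pi^2$ arbitrarily close to $16$. Under \eqref{symm}, the same is true with $9$ in place of $16$.
\end{Proposition}

\begin{proof}
Let $\omega=\xi^0+\delta\omega_0$, where $\xi^0=(0,H/2)$, $\delta$ is small, and $\omega_0$ is a centered ellipse with semi-axes $a,b$. Then
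$$
Q=\delta^2Q^\infty+O(\delta^3),
$$
where $Q^\infty$ is the classical virtual mass tensor of $\omega_0$ in the plane \cite{PS}. It has the axes of the ellipse as eigenvectors, with eigenvalues $\pi b^2$ and $\pi a^2$. To verify the expansion, take the decaying exterior solutions $W^j_\infty$, and multiply $\delta W^j_\infty((\xi-\xi^0)/\delta)$ by a fixed radial cut-off function. The Laplacian of the product is $O(\delta^2)$, has mean zero, and is supported in a fixed annulus. By the Poincar\'e inequality in that annulus, the product differs from $W^j$ by $O(\delta^2)$ in the Dirichlet norm, and the expansion follows.

Choose $z<16$ close to $16$ so that the non-constant analytic function
$$
\frac{\sqrt z+\sqrt{z-9}}{\sqrt{z-1}+\sqrt{z-4}}
$$
takes a rational value $n/n'$. By concavity, $n<n'$. Choose $H$ so that $t_0+t_3=n$ and $t_1+t_2=n'$. This gives a touching value, and $y$ is irrational by Lemma~\ref{five}. By \eqref{tk},
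$$
t_0=\frac n2+\frac{9y}{2n},\qquad t_1=\frac{n'}2+\frac{3y}{2n'},
$$
so the four numbers $\pm t_0,\pm t_1$ are distinct modulo $1$. Exactly two curves thus cross at each node, and $k+l$ is odd for them. Take $a\ne b$ and incline the ellipse by $\pi/4$. Then $Q_{11}-Q_{22}=O(\delta^3)$ and $|m_2|\asymp\delta^2$. By \eqref{bk}--\eqref{two}, with $B$ in place of $B^\ee$, the intervals belonging to the four nodes have lengths of order $\delta^2$, while their midpoints differ by $O(\delta^3)$. Hence $\mu_-<\mu_+$ for small $\delta$.

For the symmetric case, the conic $3t_0^2+t_2^2=4t_1^2$ contains $(1:1:1)$, so its rational points are dense. Choose integers $t_0>t_1>t_2>0$ on it with $z=t_0^2/(t_0^2-t_1^2)\in(8,9)$ close to $9$, and define $H$ by $y=t_0^2-t_1^2$. Then $\lambda=4\pi^2t_0^2\in\Tt_{\rm s}(H)$, and $\kappa_k>q_k$ for $k\le2$. For a small disc $M/|\omega|$ is close to $1$. Thus $s_k<0<c_k$ for $k\le2$, and Theorem~\ref{symmetric} applies.
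\end{proof}

\section{Concluding remarks and open problems}\label{s8}

We apply the results to some widths singled out in \cite[Section 8.1]{GNOP}, and then indicate what has not been proved.

\subsection{Some exceptional widths}

Let $H=1/p$, so that $\lambda=\pi^2p^2$ is the cutoff value of the mode $1$. Put $\beta=-M\lambda/H$. For odd $p$, the curve of this mode and the crossing of the mode $0$ lie at different nodes. Then $\mu_-=s_0$ and $\mu_+=\beta$. For any hole, $\gamma_p^\ee$ is therefore open if $M<4Hm_1$ and closed if $M>4Hm_1$.

For even $p$ there is a single node, of multiplicity three, at which
$$
\det(\psi D+B-\mu)=(c_0-\mu)\big((s_0-\mu)(\beta-\mu)-64m_2^2\lambda H^{-2}\big)-4\lambda\psi^2(\beta-\mu).
$$
If $m_2\ne0$ or $M<4Hm_1$, this is negative for all $\psi$ when $\mu$ is slightly below $\beta$. The number of eigenvalues below $\mu$ is then independent of $\psi$, and it equals $1$ for large $\psi$. So $\gamma_p^\ee$ is open.

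For $H=1/\sqrt3$, $1/\sqrt5$ and $1/\sqrt8$ there are touching values with $(\kappa_0,\kappa_1)=(2\pi,\pi)$, $(3\pi,2\pi)$ and $(3\pi,\pi)$, respectively. Since $s_0<s_1<0<c_0$, Theorem~\ref{symmetric} shows that a symmetric hole opens the corresponding gap whenever $c_1\ne s_1$. In the first two cases the modes occupy different nodes, and the same conclusion holds for any hole.

\subsection{Open problems}

When $\mu_+^\ee-\mu_-^\ee=O(\ee)$, Theorem~\ref{main} bounds the width of the gap by the remainder in \eqref{edges}, but does not decide whether it is open. The main example is a non-Bragg gap for an asymmetric hole with $m_2=0$. Under \eqref{symm}, only the case where $I(\lambda)$ is a single point remains undecided.

We have not tried to optimize the exponent $1/120$. We do not know whether the range $[0,c\ee^{-2}]$ of Theorem~\ref{symmetric} can be reached without symmetry, and we make no claim about the spectrum above that range.

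\end{document}
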